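\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\B{\mathsf{B}}
\def\R{\mathsf{R}}
\def\U{\mathsf{U}}
\def\G{\mathcal{G}}
\def\S{\mathcal{S}}
\def\Z{\mathbb{Z}}

\title{Counting Edges is Necessary for Convergence:\\ Schelling Games with Arbitrary Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Schelling game, agents of several types occupy the nodes of a graph and relocate to improve the composition of their neighborhood. Whether these relocations must come to an end has been studied for one family of utility functions at a time. We answer the question for all utility functions that treat the types alike. For any number of types and any set of admissible degrees, profitable swaps converge on all graphs with these degrees if and only if they all increase, or all decrease, the number of monochromatic edges. The same holds for two types with unrelated preferences on regular graphs. For jumps to empty nodes on general graphs, convergence is equivalent to the monotonicity of a weighted edge count, and threshold utilities are the only fraction-based utilities that converge. As applications, we determine how much tolerance single-peaked agents need for convergence, and we settle cases left open for local swaps and for the one-versus-one game. Finally, for many types with unrelated preferences, convergence is undecidable.
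\end{abstract}

\section{Introduction}

A household that moves changes the neighborhoods of others and may cause them to move as well. \citet{Schelling71} observed that such chains of moves can segregate a city whose residents are quite tolerant. Game-theoretic versions of his model ask where the chain ends and how good the outcome is. Before that, one has to know whether it ends at all.

The answer depends on what the residents want. The first Schelling games used utilities that are monotone in the fraction of same-type neighbors. Motivated by survey data, \citet{BBLM22} replaced these by single-peaked utilities. For their class of functions, swaps on almost regular graphs converge if the peak is at most $1/2$, and they may fail to converge otherwise. They proposed studying other non-monotone utilities as well. This leads to the general question: \emph{which preferences make Schelling dynamics converge?}

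The standard proof of convergence for swaps shows that every profitable swap changes the number of monochromatic edges in the same direction. Where this argument fails, one has had to search for either a cleverer potential function or a cycle. We show that, under mild assumptions, there is then always a cycle. The simplest sufficient condition for convergence is also necessary.

\paragraph{Model}
A game is played on a finite simple graph $G$ with $m$ edges. We do not require $G$ to be connected, but see Remark~\ref{rem:connected}. There are $k\ge2$ types, or colors. The first two are blue ($\B$) and red ($\R$). The \emph{composition} of a node is the vector $c\in\mathbb N^k$ that counts its neighbors of each type. We write $|c|$ for the sum of the entries of $c$, and $e_a$ for the unit vector of type $a$.

An agent of type $a$ on a node with composition $c$ has utility $\U(a,c)$, where $\U$ is an arbitrary real-valued function. We call $\U$ \emph{symmetric} if it is invariant under renaming the types. Examples are $\min\{\tau,c_a/|c|\}$ \citep{CLM18}, $c_a/|c|$ \citep{AEGISV21}, and $p\bigl(\frac{c_a+1}{|c|+1}\bigr)$ for a single-peaked function $p$ \citep{BBLM22}.

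In a \emph{swap game}, every node holds one agent, and two agents may exchange their nodes. The swap is \emph{profitable} if both strictly gain. In the \emph{local} variant, only adjacent agents may swap. In a \emph{jump game}, some nodes are empty, compositions count only occupied neighbors, and an agent may move to an empty node if she strictly gains.

An \emph{improving response cycle} (IRC) is a nonempty sequence of such moves that returns to its initial placement. Agents of the same type are interchangeable, so it suffices to return to the initial coloring. A game has the \emph{finite improvement property} (FIP) on a class of graphs if there is no IRC on any graph of the class, whatever the numbers of agents of each type. The FIP is equivalent to the existence of a generalized ordinal potential on each graph \citep{MS96}, and it implies that equilibria exist.

For a nonempty set $D$ of positive integers, $\G(D)$ is the class of all graphs whose degrees lie in $D$. This covers $\delta$-regular graphs, almost regular graphs with degrees $\delta$ and $\delta+1$, bounded-degree graphs and general graphs. We denote by $\Phi$ the number of edges between agents of the same type, and by $\Psi$ the number of edges between agents of different types.

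\paragraph{Related Work}
\citet{CLM18} proved the FIP for swap games by counting edges, and \citet{E+19} extended their analysis to more types. For the one-versus-one game on $\delta$-regular graphs, \citet{E+19} show convergence for $\tau\le1/\delta$ and give cycles for $\tau>6/\delta$. \citet{BBLM20} introduced local swaps and proved their convergence on grids, leaving general graphs open. Closest to our work is \citet{BBLM22}. They show that $\Phi$ decreases on almost regular graphs if the peak $\Lambda$ is at most $1/2$, that equilibria may fail to exist on a ring if $\Lambda>1/2$, and that an IRC exists on an irregular graph if $\Lambda=1/2$.

For jump games, \citet{AEGISV21} give an edge potential for utilities that are linear in the numbers of neighbors. Cycles for particular fraction-based utilities appear in \citet{E+19}, \citet{KKV21} and \citet{FLMS23}. \citet{A+26} recently found an entropy potential for a related resource selection model. They note that finding potentials for variants of Schelling games has repeatedly been posed as an open problem.

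Characterizations are known for \emph{exact} potentials, both in Schelling models \citep{GGJ09} and in graphical games \citep{BT16}. The FIP is a much weaker, ordinal requirement, and those results do not apply to it. Our question is modeled on the characterization of cost functions for weighted congestion games by \citet{HK12}.

\paragraph{Our Contribution}
Table~\ref{tab:results} lists our results. The main one is Theorem~\ref{thm:main}: a symmetric swap game has the FIP on $\G(D)$ if and only if $\Phi$ or $-\Phi$ is a potential. No assumption is made on the shape of the utility function. So there are only three kinds of preferences: those for which every swap increases segregation, those for which every swap decreases it, and those that admit cycles. Potentials based on welfare, entropy or lexicographic orders cannot succeed on $\G(D)$ where $\Phi$ fails. Convergence, when it is guaranteed, takes at most $m$ swaps.

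The criterion involves only two neighborhoods at a time, which makes it easy to apply. For single-peaked agents it shows that the position of the peak is not decisive in general. What matters is that an agent likes being in a minority at least as much as being in the corresponding majority. With three types, the threshold $1/2$ of \citet{BBLM22} drops to $1/\delta$.

We prove a similar characterization for jump games. We also show that the assumptions of Theorem~\ref{thm:main} cannot simply be dropped, since without them the FIP is undecidable. All our results concern convergence. We do not characterize the existence of equilibria in games without the FIP.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
game & utilities & graphs & the FIP holds if and only if\\
\midrule
swap, any $k$ & symmetric & $\G(D)$ & $\Phi$ or $-\Phi$ is a potential (Thm.~\ref{thm:main})\\
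swap, $k=2$ & arbitrary & $\delta$-regular & $\Phi$ or $-\Phi$ is a potential (Thm.~\ref{thm:main})\\
swap, $k=2$ & single-peaked & regular & $p(t)\ge p(1-t)$ for rational $t<1/2$ (Thm.~\ref{thm:two})\\
swap, $k=2$ & proportional & regular & $\Lambda_\B+\Lambda_\R\le1$ (Thm.~\ref{thm:two})\\
swap, $k\ge3$ & proportional & $\delta$-regular & $\Lambda\le1/\delta$ (Thm.~\ref{thm:three})\\
swap, $k\ge5$ & one-versus-one & $\delta$-regular, $\delta\ge12$ & $\tau\le2/(\delta-1)$ (Cor.~\ref{cor:oneone})\\
\midrule
jump, any $k$ & symmetric & arbitrary & an edge potential exists (Thm.~\ref{thm:jump})\\
jump, any $k$ & fraction-based & arbitrary & $\U$ is a threshold utility (Thm.~\ref{thm:threshold})\\
\midrule
swap, $k$ unbounded & arbitrary & $\G(\{1,3\})$ & \emph{undecidable} (Thm.~\ref{thm:undecidable})\\
\bottomrule
\end{tabular}
\caption{Our characterizations. ``Proportional'' refers to the single-peaked functions of \citet{BBLM22}, see Section~\ref{sec:apps}.}
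\label{tab:results}
\end{table}

\section{Preliminaries}

Consider a swap between an agent of type $a$ on a node $v$ and an agent of type $b$ on a node $w$. Let $c$ count the neighbors of $v$ other than $w$, and let $c'$ count the neighbors of $w$ other than $v$. Let $\varepsilon=1$ if $v$ and $w$ are adjacent, and $\varepsilon=0$ otherwise. The swap is profitable if and only if
\begin{equation}\label{eq:profit}
\U(a,c'+\varepsilon e_b)>\U(a,c+\varepsilon e_b)
\quad\text{and}\quad
\U(b,c+\varepsilon e_a)>\U(b,c'+\varepsilon e_a).
\end{equation}
This forces $a\ne b$. We call $\mu=(a,b,c,c',\varepsilon)$ the \emph{pattern} of the swap and identify it with $(b,a,c',c,\varepsilon)$. Its \emph{degrees} are $|c|+\varepsilon$ and $|c'|+\varepsilon$. The swap changes $\Phi$ by the \emph{gain}
\begin{equation}\label{eq:gain}
g(\mu)=(c_b-c_a)+(c'_a-c'_b).
\end{equation}

A \emph{rule on $D$} is any set of patterns with degrees in $D$. It allows exactly the swaps whose patterns it contains, and IRCs and the FIP are defined accordingly. A rule is \emph{symmetric} if it is closed under renaming the types. For symmetric $\U$, the patterns that satisfy \eqref{eq:profit} form a symmetric rule. So do those among them with $\varepsilon=1$, which describe the local game. Moving costs and side payments can be modeled in the same way.

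We need two standard facts about graphs. The first one removes parallel edges.

\begin{lemma}\label{lem:cover}
Every finite loopless multigraph $H$ has a finite simple cover. This is a simple graph whose nodes are copies of the nodes of $H$, in which each copy of $x$ has exactly one edge for every edge $xy$ of $H$, and this edge leads to a copy of $y$.
\end{lemma}
\begin{proof}
Order the nodes and number the edges $0,\dots,K-1$, where we may assume $K\ge1$. Take the node set $V(H)\times\Z_K$. If edge $i$ joins $x<y$, connect $(x,j)$ to $(y,j+i)$ for all $j\in\Z_K$. Parallel edges have different numbers, so the result is simple.
\end{proof}

The second one repairs the degrees of nodes whose agents never move.

\begin{lemma}\label{lem:complete}
Let $H$ be a simple graph in which every node is either \emph{active}, with degree in $D$, or a \emph{passive} leaf attached to an active node. Then a disjoint union of copies of $H$ can be turned into a graph in $\G(D)$ by adding edges between passive nodes.
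\end{lemma}
\begin{proof}
Fix $d\in D$ and take $2d$ copies of $H$. If there are passive nodes, their number is even and at least $2d$. Add a $(d-1)$-regular circulant graph on them.
\end{proof}

\section{Convergence of Swap Games}

In this section, we prove our main theorem. The cycles that we construct consist of pairs of agents who swap back and forth.

A \emph{round trip} is a pair of patterns
\[
\mu=(\B,\R,c,c',\varepsilon),\qquad \nu=(\R,\B,\tilde c,\tilde c',\varepsilon)
\]
such that $c-\tilde c$ and $c'-\tilde c'$ are integer multiples of $e_\B-e_\R$. Its gain is $g(\mu)+g(\nu)$. Two agents can perform $\mu$ and later $\nu$, provided that some of their neighbors change color in between. The next lemma shows that round trips can supply these changes to one another as soon as their gains cancel.

\begin{lemma}\label{lem:cycle}
Let $\S$ be a rule on $D$. Suppose that a nonempty finite list of round trips with patterns in $\S$, repetitions allowed, has total gain $0$. Then $\S$ has an IRC on a graph in $\G(D)$.
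\end{lemma}
\begin{proof}
\emph{Nodes.} Time runs in rounds. Every active node has a \emph{phase} $s\in\Z_4$. It will turn blue in the rounds congruent to $s$ and red in the rounds congruent to $s+2$. For every round trip $(\mu,\nu)$ in the list and every $s\in\Z_4$, create two \emph{partners}: a node $w$ of phase $s$ and a node $v$ of phase $s+2$. They are to perform $\mu$ in round $s$ and $\nu$ in round $s+2$.

For this, an active node $x$ must see a prescribed composition $c^{\B}(x)$ when it turns blue and $c^{\R}(x)$ when it turns red, not counting its partner. These are
\[
c^{\R}(v)=c,\quad c^{\B}(v)=\tilde c,\qquad c^{\B}(w)=c',\quad c^{\R}(w)=\tilde c'.
\]
Define the \emph{demand} $f(x)\in\Z$ by $c^{\R}(x)-c^{\B}(x)=f(x)(e_\B-e_\R)$. By \eqref{eq:gain},
\[
g(\mu)+g(\nu)=-2\bigl(f(v)+f(w)\bigr).
\]
Each phase contains one node in the role of $v$ and one in the role of $w$ for every round trip. Hence the demands in each phase sum to zero, and all phases have the same multiset of demands.

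\emph{Edges.} Write $f^+=\max\{f,0\}$ and $f^-=\max\{-f,0\}$. By the above, the sum of $f^+$ over phase $s$ equals the sum of $f^-$ over phase $s+1$. So we can add edges, possibly parallel ones, such that every node $x$ of phase $s$ has exactly $f^+(x)$ edges to phase $s+1$ and exactly $f^-(x)$ edges to phase $s-1$.

Join each node to its partner, and pass to a simple cover by Lemma~\ref{lem:cover}. Copies inherit their phases and prescribed compositions, and the copies of the partner edges define their partners. Now delete the partner edges of all round trips with $\varepsilon=0$.

Finally, attach passive leaves to every active node $x$. Their numbers of each color are given by the coordinatewise minimum $c^0(x)$ of $c^{\B}(x)$ and $c^{\R}(x)$. Then
\begin{equation}\label{eq:split}
c^{\B}(x)=c^0(x)+f^+(x)e_\R+f^-(x)e_\B,\qquad
c^{\R}(x)=c^0(x)+f^+(x)e_\B+f^-(x)e_\R .
\end{equation}
In particular, $x$ has degree $|c^{\B}(x)|+\varepsilon\in D$. Lemma~\ref{lem:complete} yields a graph in $\G(D)$.

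\emph{The cycle.} Before round $0$, color the phases $0$ and $1$ red and the phases $2$ and $3$ blue. In round $t$, all partners of phases $t$ and $t+2$ swap, one pair after another. The only edges among these nodes join partners, so the order does not matter.

Let $x$ have phase $s$. Its neighbors of phase $s+1$ are red in round $s$ and blue in round $s+2$. Its neighbors of phase $s-1$ are blue in round $s$ and red in round $s+2$. By \eqref{eq:split}, node $x$ sees $c^{\B}(x)$ in round $s$ and $c^{\R}(x)$ in round $s+2$. So every swap has its intended pattern and is allowed by $\S$. After four rounds, the initial coloring is restored.
\end{proof}

\noindent We can now state the characterization.

\begin{theorem}\label{thm:main}
Let $\S$ be a rule on $D$. Assume that $\S$ is symmetric, or that $k=2$ and $|D|=1$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\S$ has the FIP on $\G(D)$.
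\item[(ii)] All patterns in $\S$ have positive gain, or all have negative gain.
\item[(iii)] On every graph in $\G(D)$, every sequence of allowed swaps has length at most $m$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\Phi\in\{0,\dots,m\}$, (ii) implies (iii), and (iii) clearly implies (i). It remains to construct an IRC when (ii) fails.

In that case, $\S$ contains patterns $\mu_1,\mu_2$ with $g(\mu_1)\ge0\ge g(\mu_2)$. If one of them has gain $0$, take this pattern alone. Otherwise, take $|g(\mu_2)|$ copies of $\mu_1$ and $g(\mu_1)$ copies of $\mu_2$. This gives a nonempty list of patterns with total gain $0$. Under either assumption, we may take all of them to be of the form $\mu=(\B,\R,c,c',\varepsilon)$. By Lemma~\ref{lem:cycle}, it suffices to extend each such $\mu$ to a round trip $(\mu,\nu)$ with $\nu\in\S$ and $g(\nu)=g(\mu)$.

If $\S$ is symmetric, let $\pi$ exchange blue and red, and let $\nu=(\R,\B,\pi c,\pi c',\varepsilon)$ be the image of $\mu$. We have $c-\pi c=(c_\B-c_\R)(e_\B-e_\R)$, and likewise for $c'$.

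If $k=2$ and $|D|=1$, let $\nu=(\R,\B,c',c,\varepsilon)$. This is $\mu$ itself with the roles of the two nodes exchanged. Since $|c|=|c'|$ and there are only two types, $c-c'$ is a multiple of $e_\B-e_\R$.
\end{proof}

For finite $D$, condition (ii) can be checked in time polynomial in the size of the table of $\U$.

\begin{remark}\label{rem:connected}
If $d\ge3$ in Lemma~\ref{lem:complete}, the circulant graph can be chosen connected. In Lemma~\ref{lem:cycle}, every node with nonzero demand is adjacent to a node whose demand has the opposite sign. So the graph can be made connected whenever $D$ contains a number $d\ge3$ and either all nodes with $f\ge0$ or all nodes with $f\le0$ have a passive neighbor. This holds for the patterns used in Section~\ref{sec:apps}. Apart from the case $\delta=2$ of Theorem~\ref{thm:three}, the proofs there thus apply to connected graphs as well.
\end{remark}

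\section{Single-Peaked and Monotone Utilities}\label{sec:apps}

In this section, we evaluate condition (ii) for concrete preferences.

We call $p\colon[0,1]\to\mathbb R$ \emph{single-peaked} with peak $\Lambda\in(0,1)$ if $p(0)=p(1)=0$ and $p$ is strictly increasing on $[0,\Lambda]$ and strictly decreasing on $[\Lambda,1]$. An agent of type $a$ with function $p$ has utility $p\bigl(\frac{c_a+1}{|c|+1}\bigr)$. \citet{BBLM22} assume in addition that $p(x)=p\bigl(\frac{\Lambda(1-x)}{1-\Lambda}\bigr)$ for $x\ge\Lambda$. We call such functions \emph{proportional}. A proportional function orders the fractions $x$ as $\min\{x,\frac{\Lambda(1-x)}{1-\Lambda}\}$ does. Hence, for $s<t$,
\begin{equation}\label{eq:prop}
p(s)<p(t)\iff s(1-\Lambda)<(1-t)\Lambda .
\end{equation}

With single-peaked utilities, two non-adjacent agents of different types who have only same-type neighbors can swap profitably, and this swap has negative gain. So, whenever Theorem~\ref{thm:main} applies, the FIP holds if and only if \emph{every} profitable pattern has negative gain.

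\paragraph{Regular Graphs}
We start with two types, which may have different functions.

\begin{theorem}\label{thm:two}
Let $k=2$, and let the types have single-peaked functions $p_\B$ and $p_\R$. The swap game has the FIP on all regular graphs if and only if there are no rationals $0<s<t<1$ with
\begin{equation}\label{eq:cross}
p_\B(s)<p_\B(t)\quad\text{and}\quad p_\R(1-t)<p_\R(1-s).
\end{equation}
In particular:
\begin{itemize}
\item[(a)] If $p_\B=p_\R=p$, the FIP holds if and only if $p(t)\ge p(1-t)$ for all rational $t\in(0,1/2)$.
\item[(b)] If both functions are proportional, with peaks $\Lambda_\B$ and $\Lambda_\R$, the FIP holds if and only if $\Lambda_\B+\Lambda_\R\le1$.
\end{itemize}
\end{theorem}
\begin{proof}
Consider a pattern $(\B,\R,c,c',\varepsilon)$ with both degrees equal to $\delta$. Let $y=\delta+1$, $j=c_\B$ and $\ell=c'_\B$. The gain is $2(\ell-j)$, and the pattern is profitable if and only if
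\[
p_\B\Bigl(\frac{j+1}{y}\Bigr)<p_\B\Bigl(\frac{\ell+1}{y}\Bigr)
\quad\text{and}\quad
p_\R\Bigl(1-\frac{\ell+\varepsilon}{y}\Bigr)<p_\R\Bigl(1-\frac{j+\varepsilon}{y}\Bigr).
\]
This excludes $\ell=j$. So the FIP fails if and only if, for some $\delta$, a profitable pattern has $\ell>j$.

For $\varepsilon=1$, these inequalities are \eqref{eq:cross} with $s=(j+1)/y$ and $t=(\ell+1)/y$. Every pair of rationals $0<s<t<1$ arises in this way, even with $j\ge1$, from a large common denominator $y$.

Now take a profitable pattern with $\varepsilon=0$ and $\ell>j$. The second inequality gives $j>0$. The first one shows that $(j+1)/y$ lies to the left of the peak of $p_\B$, and single-peakedness gives $p_\B(j/y)<p_\B((j+1)/y)\le p_\B(\ell/y)$. So \eqref{eq:cross} holds with $s=j/y$ and $t=\ell/y$. This proves the first claim.

(a) If $p(t)<p(1-t)$ for a rational $t<1/2$, then the pair $(t,1-t)$ satisfies \eqref{eq:cross}. Conversely, assume that $p(t)\ge p(1-t)$ for all rational $t<1/2$. Then $\Lambda\le1/2$, as otherwise $p$ would be increasing around $1/2$. If $(s,t)$ satisfied \eqref{eq:cross}, both $s$ and $1-t$ would be smaller than $\Lambda$. This would give the contradiction
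\[
p(s)<p(t)\le p(1-t)<p(1-s)\le p(s).
\]

(b) By \eqref{eq:prop}, condition \eqref{eq:cross} reads
\[
\frac{1-\Lambda_\R}{\Lambda_\R}<\frac{s}{1-t}<\frac{\Lambda_\B}{1-\Lambda_\B}.
\]
The middle term can be any positive rational. So a solution exists if and only if $\Lambda_\B+\Lambda_\R>1$.
\end{proof}

\noindent With a third type, far more tolerance is needed.

\begin{theorem}\label{thm:three}
Let $k\ge3$ and $\delta\ge2$, and let all types have the same single-peaked function $p$. The swap game has the FIP on $\delta$-regular graphs if and only if $p(\frac1{\delta+1})\ge p(\frac2{\delta+1})$. For proportional $p$, this means $\Lambda\le1/\delta$.
\end{theorem}
\begin{proof}
If the inequality holds, then utility is non-increasing in the number of same-type neighbors. In a profitable swap, both agents therefore lose same-type neighbors, and the gain is negative.

Otherwise, take two non-adjacent agents, one blue and one red. Give each of them one neighbor of the other's type and $\delta-1$ neighbors of a third type. Their swap is profitable and has gain $2$. The last claim follows from \eqref{eq:prop}.
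\end{proof}

\paragraph{Irregular Graphs}
For tolerant agents, \citet{BBLM22} prove the FIP when all degrees differ by at most one. This range cannot be widened.

\begin{corollary}\label{cor:gap}
Let both types have the same single-peaked function with peak $\Lambda<1/2$, and let $\delta+1\ge2/(1-2\Lambda)$. Then the swap game does not have the FIP on $\G(\{\delta,\delta+2\})$.
\end{corollary}
\begin{proof}
Let $y=\delta+1$. By assumption, there is an integer $j$ with $\Lambda y\le j<y/2$. Take a blue agent of degree $\delta+2$ with $j$ blue neighbors, and a non-adjacent red agent of degree $\delta$ with $j-1$ blue neighbors. The swap lowers the blue agent's fraction from $\frac{j+1}{y+2}$ to $\frac jy\ge\Lambda$. It lowers the red agent's fraction from $1-\frac{j-1}{y}$ to $1-\frac{j}{y+2}>\Lambda$. So it is profitable. Its gain is $(\delta+2-2j)+(2j-2-\delta)=0$.
\end{proof}

\paragraph{Monotone Utilities}
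Theorem~\ref{thm:main} also settles the two cases mentioned in the introduction. The first is the local game of \citet{BBLM20}.

\begin{corollary}\label{cor:local}
The local swap game with two types and utility $c_a/|c|$ does not have the FIP on $\G(\{3,7\})$.
\end{corollary}
\begin{proof}
In the pattern $(\B,\R,2e_\R,2e_\B+4e_\R,1)$, the blue agent improves from $0$ to $2/7$, and the red agent from $4/7$ to $2/3$. The gain is $0$.
\end{proof}

In the \emph{one-versus-one} game of \citet{E+19}, an agent has utility $\min\{\tau,x/(x+M)\}$. Here $\tau\in(0,1)$, $x$ is her number of same-type neighbors, and $M$ is the largest number of her neighbors that share one other type.

\begin{corollary}\label{cor:oneone}
For $k\ge5$ and $\delta\ge12$, the one-versus-one swap game has the FIP on $\delta$-regular graphs if and only if $\tau\le2/(\delta-1)$.
\end{corollary}
\begin{proof}
Let $\tau\le2/(\delta-1)$, and let $(a,b,c,c',\varepsilon)$ be profitable. Both agents end with positive utility, so $c_b\ge1$ and $c'_a\ge1$. Suppose that $c_a\ge2$. The first agent starts with $c_a/(c_a+M)<2/(\delta-1)$, which gives $M>\delta-3$. Hence $c_a=2$, and all her other neighbors have the same type. This type is $b$, so $c_b\ge\delta-3>c_a$.

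In all cases, therefore, $c_b\ge c_a$, and likewise $c'_a\ge c'_b$. If both were equalities, the two inequalities in \eqref{eq:profit} would contradict each other by symmetry. So the gain is positive.

Now let $\tau>2/(\delta-1)$, and take $\varepsilon=0$. Give the blue agent two blue neighbors, one red neighbor and $\delta-3$ neighbors of a third type. Give the red agent one blue neighbor, and split her other $\delta-1$ neighbors as evenly as possible among three types other than blue and red. The red agent improves from $0$. The blue agent's ratio rises from $2/(\delta-1)$ to at least $3/(\delta+4)$, which is larger since $\delta\ge12$. The gain is $(1-2)+(1-0)=0$.
\end{proof}

\section{Convergence of Jump Games}

In this section, we adapt the four-phase construction to jumps. An \emph{improvement} is a triple $(a,c,c')$ with $\U(a,c')>\U(a,c)$. Its \emph{displacement} is the vector
\[
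\Bigl(c'_a-c_a,\ \sum_{b\ne a}(c'_b-c_b)\Bigr)\in\Z^2 .
\]
If an agent of type $a$ sees $c$ before a jump and $c'$ after it, then $(\Phi,\Psi)$ changes by this vector.

\begin{theorem}\label{thm:jump}
For symmetric $\U$, the following are equivalent.
\begin{itemize}
\item[(i)] The jump game has the FIP on all graphs.
\item[(ii)] No nonempty finite list of improvements has total displacement zero.
\item[(iii)] For every $\Delta$, there are integers $\alpha,\beta\in[-2\Delta,2\Delta]$ such that every improving jump on a graph of maximum degree at most $\Delta$ increases $\alpha\Phi+\beta\Psi$.
\end{itemize}
In this case, every sequence of improving jumps on such a graph has length at most $4\Delta m$.
\end{theorem}
\begin{proof}
Since $\Phi+\Psi\le m$, (iii) implies both (i) and the bound on the length.

Assume (ii), and consider the displacements of the improvements with $|c|,|c'|\le\Delta$. They form a finite subset of $[-\Delta,\Delta]^2$, which we may assume to be nonempty. Its convex hull avoids the origin, because otherwise some convex combination with rational coefficients would vanish. So the set lies in an angle smaller than $\pi$ that is spanned by two of its members $z$ and $z'$. If these are parallel, take $(\alpha,\beta)=z$. Otherwise, rotate each of them by a right angle in the direction of the other, and let $(\alpha,\beta)$ be the sum of the results. This vector has a positive inner product with every nonzero vector in the angle, which proves (iii).

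Now assume that (ii) fails. Replace every improvement in a list with total displacement zero by its images under all $k!$ permutations of the types. For types $a$ and $b$, let
\[
P_{ab}=\sum(c'_b-c_b)^+,\qquad N_{ab}=\sum(c_b-c'_b)^+,
\]
where the sums range over the entries $(a,c,c')$ of the new list whose type is $a$. By construction, these numbers depend only on whether $a=b$. The two coordinates of the total displacement are $\sum_a(P_{aa}-N_{aa})$ and $\sum_{a\ne b}(P_{ab}-N_{ab})$. Both vanish, so $N_{ab}=P_{ab}=P_{ba}$ for all $a,b$.

For every entry $(a,c,c')$ and every $s\in\Z_4$, create a node of type $a$ and phase $s$. It will be entered by an agent of type $a$ in round $s$ and vacated in round $s+2$. Its partner is the node of the same entry with phase $s+2$, and one agent jumps back and forth between the two.

For every $b$, give this node $(c_b-c'_b)^+$ edges to nodes of type $b$ and phase $s+1$, and $(c'_b-c_b)^+$ edges to nodes of type $b$ and phase $s-1$. This is possible because $N_{ab}=P_{ba}$. As before, join partners, apply Lemma~\ref{lem:cover}, and delete the partner edges. Then attach leaves with agents who never move, as given by the coordinatewise minimum of $c$ and $c'$.

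Initially, the active nodes of phases $2$ and $3$ are occupied, and those of phases $0$ and $1$ are empty. The nodes that change in a round are pairwise non-adjacent. When a node of phase $s$ is entered, its neighbors of phase $s-1$ are occupied and those of phase $s+1$ are empty, so its composition is $c'$. When it is vacated, the opposite holds, and its composition is $c$. Thus every jump is improving, and four rounds form an IRC. One additional empty node adjacent to all others makes the graph connected.
\end{proof}

Most utilities in the literature depend only on a fraction. Let $z=(c_a+\eta,\,|c|-c_a)$, where the constant $\eta\in\{0,1\}$ says whether agents count themselves. We call $\U$ \emph{fraction-based} if $\U(a,c)=u(z)$ for a function $u$ with $u(\lambda z)=u(z)$ for all positive integers $\lambda$. For $\eta=0$, the utility $u(0)$ of an isolated agent is arbitrary.

We call $u$ a \emph{threshold utility} if there is a nonzero linear form $L$ such that every $z$ with $L(z)>0$ maximizes $u$ and every $z$ with $L(z)<0$ minimizes $u$. Away from one critical fraction, such an agent is either fully content or fully discontent, as in Schelling's original model. No finer preferences guarantee convergence.

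\begin{theorem}\label{thm:threshold}
A jump game with a fraction-based utility has the FIP on all graphs if and only if the utility is a threshold utility.
\end{theorem}
\begin{proof}
The displacements are the vectors $z'-z$ with $u(z')>u(z)$.

Assume the FIP. If the displacements generated the whole plane as a convex cone, some nonempty list of them would sum to zero, contrary to Theorem~\ref{thm:jump}. So some nonzero linear form $L$ is nonnegative on all of them. Let $u(z')>u(z)$. Scaling $z$ and $z'$ separately gives $\lambda'L(z')\ge\lambda L(z)$ for all positive integers $\lambda,\lambda'$. Hence
\begin{equation}\label{eq:sides}
L(z)\le0\le L(z').
\end{equation}
So no point is better than a point with $L>0$, and no point is worse than a point with $L<0$.

Conversely, for a threshold utility, every improvement satisfies \eqref{eq:sides}. A list with total displacement zero can therefore contain only improvements with $L(z)=L(z')=0$. The nonzero points of the domain on this line lie on one ray and have equal utility. So these improvements either all start at $0$ or all end at $0$, and their displacements cannot cancel. Theorem~\ref{thm:jump} yields the FIP.
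\end{proof}

\section{Undecidability without Symmetry}

In this section, we show that no effective criterion exists for many types with unrelated preferences.

A \emph{Wang tile} is a unit square with a label on each side. A \emph{tiling} by a finite set $T$ of tiles assigns a tile of $T$ to every cell of $\Z^2$ such that touching sides have equal labels. It is \emph{periodic} if it is invariant under the shifts $(P,0)$ and $(0,P)$ for some $P\ge1$. \citet{GK72} proved that it is undecidable whether a given $T$ admits a periodic tiling.

The idea of reading a cyclic execution as a periodic tiling comes from work of \citet{KE19} on livelocks in ring protocols. Counting time modulo $3$ is a standard device for asynchronous automata \citep{N74}. In our setting, each transition must in addition be one half of a profitable swap, and the graph is not prescribed.

\begin{theorem}\label{thm:undecidable}
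Given $k$ and the values $\U(a,c)\in\{0,1\}$ for $|c|\le3$, it is undecidable whether the swap game has the FIP on $\G(\{1,3\})$.
\end{theorem}
\begin{proof}
Given $T$, we use a \emph{tile type} $(t,i,h)$ for every tile $t\in T$, \emph{position} $i\in\Z_3$ and \emph{clock} $h\in\Z_3$. There are three more types: \emph{blank} and the two \emph{switches} on and off. An agent is \emph{content}, with utility $1$, exactly in the following cases.
\begin{itemize}
\item Type off: she has exactly one neighbor, and it has a tile type.
\item Type on: she has exactly one neighbor, and it is blank.
\item Type blank: she has three neighbors, and at least one of them is off.
\item Type $(t,i,h)$: she has three neighbors, namely a switch, a \emph{left} neighbor $(t',i-1,h-1)$ and a \emph{right} neighbor $(t'',i+1,h-1)$, where $t'$ fits to the west of $t$ and $t''$ fits to the south of $t$.
\end{itemize}
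A swap is profitable if and only if both agents are discontent before it and content after it. We show that an IRC exists if and only if $T$ admits a periodic tiling.

\emph{From a tiling to a cycle.} Take a periodic tiling whose period $P$ is a multiple of $3$. For integers $i\equiv h\pmod2$, let $\theta(i,h)$ be the type with the tile of cell $(\frac{h+i}2,\frac{h-i}2)$, position $i\bmod3$ and clock $h\bmod3$. It is $2P$-periodic in both arguments. The western and southern neighbors of this cell correspond to $(i-1,h-1)$ and $(i+1,h-1)$.

Consider a ring with nodes $i\in\Z_{2P}$ and one leaf attached to each node. We recolor it in stages. Before stage $h$, all leaves are off. Node $i$ holds $\theta(i,h-2)$ if $i\equiv h\pmod 2$, and $\theta(i,h-1)$ otherwise. Stage $h$ has four steps, each applied to all $i\equiv h\pmod2$:
\begin{enumerate}
\item Replace $\theta(i,h-2)$ by blank.
\item Replace off by on at the leaf of $i$.
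\item Replace blank by $\theta(i,h)$.
\item Replace on by off at the leaf of $i$.
\end{enumerate}
Each replacement removes a discontent agent and inserts a content one. In step~1, the removed agent is discontent because her ring neighbors have clock $h-1$ rather than $h-3$. The process repeats after $8P$ steps.

Run it on $8P$ disjoint copies of the graph, where copy $j$ is $j$ steps ahead. In every round, each step of the period then occurs in exactly one copy. For each $i$, pair step~1 of stage $h+2$ with step~3 of stage $h$, and pair step~2 of stage $h$ with step~4 of stage $h$. Each pair is a swap. The nodes that change in a round are pairwise non-adjacent, so these swaps are profitable in any order. This gives an IRC.

\emph{From a cycle to a tiling.} Take an IRC on any graph in $\G(\{1,3\})$, and repeat it in both directions of time. Call a node \emph{active} if its type changes. Arriving agents are content. So an active leaf always holds a switch, and an active node of degree $3$ never does. In particular, the set of nodes that hold a switch is constant.

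An \emph{event} is the arrival of an agent of a tile type. Every active node of degree $3$ has events. Such a node exists. Indeed, a content agent leaves only after her neighborhood has changed, so an active leaf has an active neighbor, and this neighbor does not hold a switch.

Let $v$ be a node with an event. It has exactly two non-switch neighbors $u$ and $u'$, and we claim that both are active. Suppose that $u$ is not, and let its clock be $h-1$. Then every tile type held by $v$ has clock $h$. If $u'$ is active, every tile type held by $u'$ thus has clock $h+1\ne h-1$, so $v$ has no event. If $u'$ is not active, an agent of a tile type who arrives at $v$ stays content forever. Both cases are contradictory, which proves the claim.

For an event $e$ at $v$ with position $i$ and clock $h$, we can therefore define $\lambda(e)$ and $\rho(e)$ as the events that brought the left and the right neighbor to their nodes. Right after each of these two events, $v$ holds a tile type with clock $h-2$.

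Node $v$ does not change between $\lambda(e)$ and $\rho(e)$. Otherwise, its last change in this interval would be an event. At that moment, the neighbor who arrived first is still in place with clock $h-1$, so $v$ would receive clock $h\ne h-2$.

Hence a single event $e^*$ at $v$ provides a neighbor for both $\lambda(e)$ and $\rho(e)$. Its position lies in $\{i-2,i\}\cap\{i,i+2\}$, which equals $\{i\}$ in $\Z_3$. So $e^*$ provides the right neighbor for $\lambda(e)$ and the left neighbor for $\rho(e)$. That is,
\[
\rho(\lambda(e))=\lambda(\rho(e)).
\]

After identifying events that differ by repetitions of the IRC, $\lambda$ and $\rho$ are commuting maps on a finite set. Choose $N\ge1$ with $\lambda^{2N}=\lambda^N$ and $\rho^{2N}=\rho^N$, and fix an event $e$. For $x,y\ge N$, place the tile of $\lambda^x\rho^y(e)$ on the cell $(-x,-y)$. Touching sides match because arriving agents are content. This tiling of a quadrant has period $N$ in both directions, so it extends to a periodic tiling of the plane.
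\end{proof}

\section{Conclusion and Future Work}

For symmetric preferences, guaranteed convergence of Schelling dynamics is equivalent to the monotonicity of an edge count. This holds for swaps on every class of graphs given by a set of degrees, and for jumps on general graphs. In swap games, the preferences decide only the direction in which $\Phi$ moves.

Our cycles live on graphs that are built for the given preferences. A particular topology may have the FIP although $\Phi$ is not monotone, as local swaps on $8$-grids show \citep{BBLM20}. A characterization for grids or planar graphs would therefore need new ideas.

Our theorems also leave out two types with unrelated preferences on irregular graphs, as well as jump games of bounded degree. For the latter, the cycle in Theorem~\ref{thm:jump} may need degree $2\Delta$ to realize compositions of size $\Delta$. It would further be interesting to know whether Theorem~\ref{thm:undecidable} holds for a fixed number of types when the degrees are part of the input. Finally, equilibria can exist without the FIP, and characterizing the utility functions for which they always exist is a natural next step.

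\end{document}
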